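# Modeling Rumors: What Pair Meetings Do to the Killing Point

Claude

*Autonomous unpublished manuscript*

## Abstract

In Galam's model a rumor spreads through repeated majority votes in random groups, with ties going to the rumor. A single threshold, the killing point, is expected to decide its fate. For mixtures of group sizes this has been proved when all sizes lie between 3 and 16. We show that it holds for arbitrary sizes provided at most one seventh of the people who meet do so in pairs, and that one seventh is optimal. Beyond this value the picture can fail. With largest group size $L$, the maximal number of interior fixed points is exactly $\lfloor (L-1)/2\rfloor$. Every finite subset of $(1/2,1)$ is the set of interior fixed points of some size distribution. The rumor may then neither win nor die for a time exponential in the population size. We next stop reshuffling people between meetings. In a lattice version of the model, in any dimension $d\ge2$, short-range pair talks are shown to abolish the threshold, however large and frequent the majority meetings are.

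## 1 Introduction

In 2002 the claim that no plane had hit the Pentagon found a wide audience in France. Galam explained the episode by a simple mechanism [1]. People discuss in small groups, each group adopts its majority view, and an evenly split group falls back on a shared prejudice. If the prejudice favors the rumor, an initial minority can convince everybody.

The main prediction is a threshold. When the initial support for the truth is above a value called the killing point, the rumor dies. When it is below, the rumor takes over. In both cases the outcome is reached quickly. The low support needed by the rumor is attributed in particular to meetings in pairs.

We examine how far this picture is true, and find that pairs decide the matter. With few pairs there is exactly one killing point, whatever the other group sizes. With more pairs there can be any number of them, separated by stable states in which both opinions survive. When people stay in place, pair talks between close neighbors remove the threshold altogether.

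Section 2 reviews what is known. Section 3 treats the model of [1], and Section 4 a version without reshuffling. Explicit examples are given in Section 5, and the last Section states the limits of the results.

## 2 The killing point conjecture

The model was introduced in [2] and applied to rumors in [1]. Both papers describe a flow with two stable consensus states and one unstable fixed point between them, and compute it for particular size distributions. Tessone et al. report the same three fixed points for a wide range of distributions [3]. Other studies take a single group size, possibly with inflexible or contrarian agents [4, 5].

Gärtner and Zehmakan treated the threshold picture as a conjecture [6]. They proved it for any single size at least 3, and for any mixture of sizes between 3 and 16. They obtained consensus in $O(\log\log N)$ rounds for $N$ people, in an approximation where seats are filled independently. They expected the bound 16 to be removable. These results do not cover pairs mixed with larger groups, which is the case in all the numerical examples of [1].

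Less is known without reshuffling. Simulations indicate that the support needed by the rumor tends to zero as the population grows [3]. Lanchier and Neufer conjectured that the favored opinion always wins when the groups are cubes of even side in $\mathbb Z^d$. They proved it for $d=1$, and for $2\times2$ squares in $d=2$ [7].

## 3 The reshuffled model

Let $a_k$ be the proportion of people seated in groups of size $k$, for $1\le k\le L$, with $a_L>0$ and $L\ge2$. Let $p$ be the support for the truth and $q=1-p$. A group of size $k$ ends with the rumor with probability
$$u_k(q)=\sum_{i\ge k/2}\binom ki q^ip^{k-i}.$$
The update equation of [1] is
$$p_{t+1}=F(p_t),\qquad F(p)=1-\sum_{k=1}^La_ku_k(1-p).\tag{1}$$
Since $F$ is increasing, every orbit converges monotonically to a fixed point. The consensus states have $F'(0)=a_1$ and $F'(1)=a_1+2a_2$. Fixed points in $(0,1)$ are called *interior*. A *trap* is an interval $[p',p'']\subset(0,1)$ with $F(p')>p'$ and $F(p'')<p''$. It contains an attracting fixed point, at which both opinions survive.

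Put $z=4pq$ and $\gamma_j=4^{-j}\binom{2j}j$. Then $\gamma_jz^j$ is the probability of a tie among $2j$ people. Adding one seat at a time gives
$$u_{2j}=u_{2j-1}+\tfrac12\gamma_jz^j,\qquad u_{2j+1}=u_{2j}-p\,\gamma_jz^j,\tag{2}$$
and therefore
$$1-2u_{2j+1}=(2p-1)\sum_{i=0}^j\gamma_iz^i.\tag{3}$$
We also use the derivative of a binomial tail,
$$q\,u_k'(q)=m\binom km q^mp^{k-m},\qquad m=\lceil k/2\rceil.\tag{4}$$

By (2) and (3), $F(p)<p$ on $(0,1/2)$. If all sizes are odd, (3) shows that $1/2$ is the only interior fixed point, and that it is simple and unstable. In the proofs we may therefore assume that some even size occurs. Then $F(1/2)<1/2$, and all interior fixed points lie in $(1/2,1)$.

### When the killing point is unique

Let $a_+=\sum_{k\ge3}a_k$ and $\rho=a_2/a_+$. The condition $\rho\le1/6$ says that at most one seventh of those who meet someone are in pairs.

**Theorem 1.**

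*(a) If $\rho\le1/6$, then for every $L$ there is exactly one interior fixed point. It is unstable, and $0$ and $1$ are stable.*

*(b) For every $\rho\in(1/6,2)$, some size distribution with this ratio has a trap.*

*(c) If $\rho\ge2$, there is no interior fixed point and the rumor wins from any positive support.*

*Proof.* With $U=\sum_{k\ge3}a_ku_k$, define
$$R(q)=\frac{p-F(p)}q=a_2(1-q)-a_++\frac{U(q)}q .$$
We look for the zeros of $R$ in $(0,1/2)$. If $\rho\ge2$, then $R>0$ there, which proves (c).

For (a), formula (4) gives
$$\frac{u_k}{q\,u_k'}=\frac1m\sum_{i=m}^k\frac{\binom ki}{\binom km}\Big(\frac qp\Big)^{i-m}.$$
For $k\ge3$ the right side is strictly increasing in $q$, so $qu_k'/u_k$ is strictly decreasing. Its value at $q=1/2$ is $2j\gamma_j$ for $k=2j-1$, and $2j\gamma_j/(1+\gamma_j)$ for $k=2j$. Since $j\gamma_j$ increases and $\gamma_j$ decreases with $j$, the smallest value over $k\ge3$ occurs at $k=4$ and equals $12/11$. Hence
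$$qU'>\tfrac{12}{11}U\qquad\text{on }(0,1/2).$$

At a zero of $R$ we have $U/q=a_+-a_2(1-q)\ge a_2(5+q)$. At such a point,
$$R'=-a_2+\frac{qU'-U}{q^2}>-a_2+\frac{U}{11q^2}\ge a_2\Big(\frac{5+q}{11q}-1\Big)\ge0 .$$
Every zero is thus a strict upward crossing, so there is at most one. There is one, because $R(0)=a_2-a_+<0<R(1/2)$. At that point $F'=1+qR'>1$. Finally $F'(0)<1$, and $F'(1)<1$ because $a_2<a_+$.

For (b), give the sizes $2,4,L$ weights proportional to $\rho,\alpha,1-\alpha$. As $L\to\infty$, the function $(1+\rho)R$ converges on $(0,1/2)$ to
$$R_\alpha(q)=\rho(1-q)-1+\alpha(6q-8q^2+3q^3).$$
For $\alpha=\frac8{11}(1-\rho/2)$ we have $R_\alpha(1/2)=0$ and $R_\alpha'(1/2)=(2-12\rho)/11<0$. So $R_\alpha(q_1)>0$ for some $q_1<1/2$. After a small decrease of $\alpha$, this still holds and also $R_\alpha(q_2)<0$ for some $q_2\in(q_1,1/2)$. For large $L$, the interval $[1-q_2,1-q_1]$ is a trap. ∎

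The case $a_2=0$ of (a) removes the bound 16 of [6].

### How many fixed points there can be

**Theorem 2.** *For largest size $L$ there are at most $J=\lfloor(L-1)/2\rfloor$ interior fixed points, counted with multiplicity. For every $L$, some distribution has $J$ distinct ones.*

**Theorem 3.** *Every finite subset of $(1/2,1)$ is exactly the set of interior fixed points of some size distribution, and all of these fixed points are simple.*

Since $F(p)<p$ up to the first interior fixed point, simple fixed points alternate between unstable and stable, starting with an unstable one.

Pairs alone give no interior fixed point, which settles $L=2$ and the empty set. We assume $L\ge3$ and prove both theorems by expanding in $z$. For $p\ge1/2$ we have $2p-1=\sqrt{1-z}$.

*The upper bound.* Differentiate (3) and use $(i+1)\gamma_{i+1}=(i+\frac12)\gamma_i$. The sum telescopes, leaving
$$\frac{d}{dz}\,2u_{2j+1}=(j+\tfrac12)\gamma_jz^j(1-z)^{-1/2}.$$
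As $(1-z)^{-1/2}=\sum_i\gamma_iz^i$, this gives
$$2u_{2j+1}=\sum_{n>j}\frac{(2j+1)\gamma_j\,\gamma_{n-1-j}}{2n}\,z^n.\tag{5}$$
The case $j=0$ is the series of $2q$. By (2) and (5), every $u_k$ has nonnegative coefficients and starts at order $\lceil k/2\rceil$.

For $j\ge1$ we have $(2j+1)\gamma_j>1$ and $\gamma_{n-1-j}\ge\gamma_{n-1}$. So from order $\lceil k/2\rceil$ on, the coefficients of $u_k$ are at least those of $q$, and strictly larger if $k\ge3$. Since $\lceil L/2\rceil=J+1$, the series
$$G(z)=2\big(F(p)-p\big)=2\sum_ka_k(q-u_k)$$
has negative coefficients at all orders above $J$. The $J$-th derivative of $G(z)/z$ is therefore negative on $(0,1)$. By Rolle's theorem, $G$ has at most $J$ zeros there, counted with multiplicity.

*Prescribing the first coefficients.* Let $c_j=1/(2j(2j-1))$, so that $\sum_{j\ge1}c_j=\ln2<1$. By (4), $q\,u_{2j}'=j\gamma_jz^j$. By (5) with $j=0$, $\sum_jc_j\,j\gamma_jz^j=q$. Integrating gives an identity of power series in $z$,
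$$\sum_{j\ge1}c_ju_{2j}=q.\tag{6}$$

Now let $Q(z)$ be a polynomial of degree at most $M$ with $Q(0)=0$. Define numbers $\varepsilon_j$ by
$$\sum_{j\ge1}\varepsilon_j\,j\gamma_jz^j=Q'(z)\big(\sqrt{1-z}-1+z\big).$$
The right side is $\frac12q\,dQ/dq$, so $2\sum_j\varepsilon_ju_{2j}=Q$. The coefficients of $\sqrt{1-z}$ and the numbers $c_j\,j\gamma_j$ are both of order $j^{-3/2}$. Hence $|\varepsilon_j|\le C_M\|Q\|\,c_j$ for all $j$, where $\|Q\|$ is the largest absolute value of a coefficient.

Suppose $J\ge M$, and set
$$a_{2j}=c_j-\varepsilon_j\quad(1\le j\le J),\qquad a_L=1-\sum_{j\le J}a_{2j},$$
with all other weights zero. These weights are positive when $\|Q\|$ is below a bound that depends only on $M$. By (6),
$$G=Q+O(z^{J+1}).\tag{7}$$
The coefficients of $G$ are affine functions of $Q$. They are at most 2 in absolute value, because those of $2u_k$ are nonnegative with sum $2u_k(1/2)\le2$.

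*The bound is attained.* Take $M=J$, and let $b<0$ be the coefficient of $z^{J+1}$ in $G$ when $Q=0$. For small $\eta>0$ choose
$$Q=bz\Big(\prod_{i=1}^J(z-i\eta)-z^J\Big).$$
Then $\|Q\|=O(\eta)$, and $\eta^{-J-1}G(\eta x)\to bx\prod_i(x-i)$ as $\eta\to0$. So $G$ changes sign $J$ times. This completes Theorem 2.

*Prescribing the fixed points.* Let $z_1,\dots,z_m\in(0,1)$ correspond to the given points. Take $M=m+1$ and fix the coefficient of $z^{m+1}$ in $Q$ to be $-\eta$. The conditions $G(z_i)=0$ are $m$ affine equations for the other $m$ coefficients.

By (7), $|G(z_i)-Q(z_i)|\le2z_i^{J+1}/(1-z_i)$. So as $J\to\infty$ these equations converge to $Q(z_i)=0$, whose unique solution is $Q=-\eta z\prod_i(z-z_i)$. For small $\eta$ and large $J$ they therefore have a solution with positive weights.

For this solution, $G/z$ has coefficient $-\eta$ at order $m$ and nonpositive coefficients above. Its $m$-th derivative is negative, so the $z_i$ are its only zeros in $(0,1)$ and they are simple. This proves Theorem 3. ∎

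### Finite populations

Take $N$ seats, of which a proportion $a_k$ are in groups of size $k$. In each round the $N$ people are seated by a uniform random permutation. The next theorem also holds when seats are filled independently, as in [6]. Let $X_t$ be the support for the truth, and let $N\to\infty$ with $X_0\to p$.

**Theorem 4.** *The following hold with probability tending to one.*

*(a) Suppose that the orbit of $p$ under $F$ tends to a consensus state at which $F'=\mu<1$. Then this consensus is reached in $O(\log N)$ rounds, and in $O(\log\log N)$ rounds if $\mu=0$.*

*(b) If $p$ lies in the interior of a trap, both opinions survive for $e^{cN}$ rounds, for some $c>0$.*

*Proof.* For independent seats, Hoeffding's inequality applies to the groups. Seating by a permutation amounts to conditioning on the number of truth supporters being $NX_t$. This is the mode of a binomial law, so it has probability at least $1/(N+1)$. In both cases,
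$$\mathbb P\big(|X_{t+1}-F(X_t)|>\epsilon\mid X_t\big)\le2(N+1)e^{-2\epsilon^2N/L}.\tag{8}$$
The map $F$ sends a trap into its interior, so (b) follows from (8) by a union bound.

For (a), let $Y_t$ be the support of the losing opinion and fix a small $y_0$. By (8), $Y_t\le y_0$ after a bounded number of rounds. Apart from singles, and pairs when the loser is the rumor, a group needs two supporters of the loser to adopt it. Thus
$$\mathbb E[Y_{t+1}\mid Y_t]\le\mu Y_t+L^2Y_t^2 .$$
The same bound holds for the map (1). Choose $y_0$ with $\mu+L^2y_0<1$. By (8), $Y_t$ then stays below $y_0$ for $N$ rounds with probability tending to one. Meanwhile its expectation decays geometrically, which gives the bound $O(\log N)$.

If $\mu=0$, put $y_{i+1}=y_i^{3/2}$. By Markov's inequality, a support at most $y_i$ is followed by one above $y_{i+1}$ with probability at most $L^2\sqrt{y_i}$. The sum of these probabilities tends to zero with $y_0$, and $y_i<1/N$ after $O(\log\log N)$ steps. ∎

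Under the hypothesis of Theorem 1(a), part (a) applies to every $p$ other than the killing point.

## 4 The neighborhood model

People now occupy the sites of $\mathbb Z^d$, $d\ge2$, and do not move. Those who hold the rumor are called *believers*. Fix a largest radius $n$ and an integrable function $\lambda$ on $[0,n]$, bounded below by some $\lambda_0>0$. Each day has two parts.

**Meetings.** A Poisson process of points $(x,r)$ with intensity $\lambda(r)\,dx\,dr$ is drawn, independently of other days. The people in each closed ball $B(x,r)$ form a group. It concludes by a majority of the morning opinions, with ties going to the rumor. People adopt the conclusion of their groups. Those whose groups disagree are in doubt and adopt the rumor. Those in no group keep their opinion.

**Pair talks.** In the evening everybody talks, one to one, with each person within distance $\delta$. Ties again go to the rumor. So a person becomes a believer if one of these partners believed after the meetings.

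**Theorem 5.** *For each $d\ge2$ there is $\delta_0=\delta_0(d)$ such that the following holds for all $\delta>\delta_0$, $n$, $\lambda$ and $m$. If $R$ is large enough and all sites of $B(0,R)$ believe initially, then with probability at least $1-R^{-m}$,*
$$\text{all sites of }B\big(0,\,R/2+(\delta-\delta_0)t\big)\text{ believe on day }t,\text{ for every }t.$$
*Consequently a single believer eventually converts every site for good with positive probability, and infinitely many believers do so almost surely. In particular the rumor wins from any positive density.*

Without meetings the speed would be at most $\delta$. The theorem says that meetings cost at most a constant of the dimension. Yet they can move the front by a distance of order $n$ in either direction in one day, and $n/\delta$ is arbitrary.

We compare the model with a process that treats both opinions alike, driven by an external field. We first hold its front between two walls and show that the front is thin. We then show that the wall on the side of the believers is almost never reached, so that it can be removed.

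The link between flat fronts and bistability is a classical heuristic [8]. The slow rotation used below is in the spirit of Mermin and Wagner [9]. Randomized explorations were used for sharp thresholds in percolation [10] and in monotone automata [11]. We rely on three published results, and on Mecke's formula for Poisson processes [12].

* **Isoperimetry** [13]. If two measurable subsets of a convex body of diameter $\Delta$ are at distance $\epsilon$, the rest of the body has volume at least $\epsilon/\Delta$ times the smaller of their volumes.
* **Austin's theorem** [14, Theorem 1.1]. Let a probability measure on a compact metric space have connected and locally connected support. For every $K$ and $\eta>0$ there is $M$ with the following property. Every function of finitely many independent copies that is $K$-Lipschitz for the maximum metric is within $\eta$, in $L^1$, of a function of at most $M$ of them.
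* **The OSSS inequality** [15], in the form of [10]. If an algorithm determines a $\{0,1\}$-valued function $f$ of independent variables, then $\operatorname{Var}f\le\sum_i\mathbb P(i\text{ is examined})\,\mathbb P(f\ne f^i)$. Here $f^i$ is the value after resampling variable $i$.

Below, $c$, $C$ and $K$ are positive constants depending only on $d,n,\lambda$, and $\sigma=\sqrt d$.

### A symmetric process

Let $w:\mathbb R^d\to[-1,1]$ be measurable, with $+1$ standing for the rumor. For a meeting $e=(x,r)$, let $\mu_e$ be $2n$ times the mean of $w$ on $B(x,r)$, truncated to $[-1,1]$. Define the penalty
$$\pi_e(y)=4\big(|y-x|-r-\sigma\big)_++4(\sigma+1-r)_+ .$$
For a set $\omega$ of meetings put
$$w^+(y)=\max\Big\{w(y)-2,\ \sup_{e\in\omega}\big(\mu_e-\pi_e(y)\big)\Big\},$$
$$w^-(y)=\min\Big\{w(y)+2,\ \inf_{e\in\omega}\big(\mu_e+\pi_e(y)\big)\Big\}.$$
Let $\Phi_\omega w(y)$ be the mean of $(w^++w^-)/2$ on $B(y,1)$.

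The map $\Phi_\omega$ is increasing and odd in $w$, fixes the constants $\pm1$, and is covariant under rigid motions. A meeting has no effect on $w^\pm(y)$ if $\pi_e(y)\ge4$, in particular if $r\le\sigma$. So $\Phi_\omega w(y)$ depends only on $w$ and on the meetings within distance $\ell=2n+\sigma+2$ of $y$.

As a mean over a unit ball, $\Phi_\omega w$ is $K$-Lipschitz in $y$. It is also $K$-Lipschitz in $\omega$ for the Hausdorff distance. Indeed $\max(\mu_e-\pi_e(y),-3)$ and $\min(\mu_e+\pi_e(y),3)$ are Lipschitz in $e$, uniformly in $w$ and $y$.

**Lemma 6.** *There is $\kappa=\kappa(d)$ with the following property. Suppose that $\Phi_\omega w(y)>-1$, and that all sites within $\kappa$ of $\{w>-1\}\cap B(y,\ell)$ believe in the morning. Then after the meetings $\omega$, some site within $2\sigma+2$ of $y$ believes.*

*Proof.* Choose $y'\in B(y,1)$ with $w^+(y')+w^-(y')>-2$.

Suppose first that some meeting $e=(x,r)$ has $\pi_e(y')<4$ and $\mu_e>-1$. Then $r>\sigma$ and $|y'-x|<r+\sigma+1$, so the group has a member within $2\sigma+1$ of $y'$. It suffices to show that the group concludes for the rumor.

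The set $E=\{w>-1\}\cap B(x,r)$ fills a fraction at least $\frac12-\frac1{4r}$ of the ball. If $2r\le\kappa$, all members believe. If $2r>\kappa$, suppose that most members do not believe, and let $E'$ be the union of the unit cubes centered at these members. Both $E$ and $E'$ fill a fraction at least $\frac12-C_d/r$ of $B(x,r+\sigma/2)$, where $C_d$ depends only on $d$. They are at distance at least $\kappa-\sigma/2$. Isoperimetry gives
$$\frac{2C_d}r\ge\frac{\kappa-\sigma/2}{2r+\sigma}\Big(\frac12-\frac{C_d}r\Big),$$
which is false if $\kappa$ is large enough in terms of $d$.

In the remaining case, every meeting with $\pi_e(y')<4$ has $\mu_e=-1$. Then $w^+(y')+w^-(y')=-2$ if $w(y')=-1$, or if some $\pi_e(y')=0$. So neither of these occurs. The site nearest to $y'$ therefore believes, and every meeting containing it has $r<\sigma+1$. Taking $\kappa\ge3\sigma+2$, all members of such a meeting believe. The site still believes after the meetings. ∎

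Given a field $H:\mathbb R^d\to[-\infty,\infty]$ and the daily meetings $\omega_t$, define
$$s_0=H,\qquad s_t=\Phi_{\omega_t}(\operatorname{sgn}s_{t-1})+H,\tag{9}$$
with $\operatorname{sgn}0=0$. By induction, raising $H$ by $\eta$ raises $s_t$ by at least $\eta$.

A *cell* is a unit cube $Q$ of the integer grid together with a day. We encode its meetings as a closed subset of $\bar Q\times[0,n]$, adding the harmless points $\bar Q\times\{0\}$. The closed sets containing $\bar Q\times\{0\}$ form a compact space for the Hausdorff distance. Any two are joined by a geodesic, obtained by moving points along segments, so the space is connected and locally connected. The Poisson law has full support in it.

The cells are independent. The Lipschitz bound on $\Phi$ gives, by induction:

$(*)$ *If every cell is moved by at most $\eta/K$ and $H$ is raised by $\eta$, then $s_t$ does not decrease.*

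Let $\ell'=2\ell+\sigma$. A point $y$ is *exposed* at time $t$ if $s_t\le0$ somewhere on $B(y,\ell')$. It is *mixed* if $\operatorname{sgn}s_t$ is neither identically $1$ nor identically $-1$ on that ball.

### The front is thin

For $h\in[\frac18,\frac12]$, let $\chi(x)=hx$ on $(-1,1)$, with $\chi=+\infty$ for $x\ge1$ and $\chi=-\infty$ for $x\le-1$. Put
$$H_{h,W}(y)=\chi(1-y_1/W).$$
This field imposes the rumor on $\{y_1\le0\}$ and the truth on $\{y_1\ge2W\}$. These two half-spaces are the walls.

**Lemma 7.** *For every $\epsilon\in(0,\frac14)$ there is $W_0$ such that the following holds for all $W\ge W_0$, all $h$ and all $t$. A point with $y_1\le(1-\epsilon)W$ is exposed with probability at most $\epsilon$. A point with $|y_1-W|\ge\epsilon W$ is mixed with probability at most $\epsilon$.*

*Proof.* Put $H^a_\pm(y)=\chi(a\mp y_1/W)$. The fields $H_+^a$ are the translates of $H_{h,W}$. Let $D_\pm\in[-1,1]$ be the value of $a$ at which $s_t(0)$ changes sign under $H^a_\pm$. It is well defined because $s_t(0)$ is strictly increasing in $a\in(-1,1)$.

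Since $H_-^{-a}=-H_+^a$ and $\Phi$ is odd, $D_-=-D_+$ for every realization. Write $D=D_+$. By $(*)$, $D$ is an $8K$-Lipschitz function of finitely many cells. Fix $\eta>0$. Austin's theorem gives a function $f$ of a set $S$ of at most $M$ cells with $\mathbb E|D-f|\le\eta$, where $M$ does not depend on $t$, $h$ or $W$.

*Turning the past around.* Say that day $t-j$ has *lag* $j$. Consider the $M^2+1$ motions
$$g(y)=(-y_1,-y_2,y_3,\dots,y_d)+ie_2,\qquad 0\le i\le M^2 .$$
For at least one of them, $g^{-1}$ maps no cube occurring in $S$ onto a cube occurring in $S$. Fix that one.

We pass from the identity to $g$ by rigid motions $g_j$ satisfying
$$|g_{j+1}y-g_jy|\le\frac\eta{16K}\qquad\text{for }|y|\le(j+1)\ell .$$
This allows a rotation by an angle of order $\eta/(j+1)$ at lag $j$. Since the harmonic series diverges, the passage can be completed within each of $M+1$ successive intervals of lags, which depend only on $\eta$. One of these intervals, say $(j',j'']$, contains no cell of $S$. Make the passage there, with $g_j$ the identity for $j\le j'$ and $g_j=g$ for $j\ge j''$. Let $\omega'$ be obtained by applying $g_j$ to the meetings of lag $j$. It has the same law as $\omega$.

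Run (9) with $(\omega,H_+^a)$ and with $(\omega',H_-^{a+\eta})$. Let $v_j$ and $v_j'$ be the terms $\Phi(\operatorname{sgn}s)$ computed at lag $j$, with $v_t=v_t'=0$. We claim that, for large $W$,
$$v_j'(g_jy)\ge v_j(y)\qquad\text{for }|y|\le j\ell .$$
Assume this at lag $j+1$. By covariance and monotonicity, it suffices to check that for $|y|\le(j+1)\ell$,
$$v'_{j+1}(g_jy)+H_-^{a+\eta}(g_jy)\ge v_{j+1}(y)+H_+^a(y).$$
If $j\ge j''$, this is immediate, since $g_j=g_{j+1}=g$ reverses the first coordinate. If $j<j''$, replacing $g_{j+1}$ by $g_j$ costs at most $\eta/16$ in the first term. For large $W$ we have $|y|,|g_jy|\le\eta W/4$, so the field gains at least $h\eta/2\ge\eta/16$. The claim follows.

At lag $0$ the claim gives $D_-(\omega')\le D_+(\omega)+\eta$. The same argument applies with $+$ and $-$ exchanged. Hence $|D(\omega)+D(\omega')|\le\eta$, and
$$\mathbb E|f(\omega)+f(\omega')|\le3\eta .$$

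*Using independence.* Let $I$ and $O$ be the variables of the cells of $S$ with lag at most $j'$ and above $j''$, respectively. By the choice of $g$, we have $f(\omega)=f(I,O)$ and $f(\omega')=f(I,O')$, where $O'$ is an independent copy of $O$. Take a third copy $O''$. Then $2f(I,O)$ is a signed sum of the three pairwise sums of $f(I,O)$, $f(I,O')$ and $f(I,O'')$. So $\mathbb E|f|\le9\eta/2$, and $\mathbb E|D|\le6\eta$.

*From a point to a ball.* The probability of exposure increases with $y_1$, so it suffices to consider the origin under $H_+^\epsilon$. Suppose it is exposed. Then under $H_+^{\epsilon/2}$ we have $s_t\le-\epsilon/16$ at some point of $B(0,\ell')$. By the Lipschitz bound, $s_t<0$ on a ball of radius $c\epsilon$ inside $B(0,\ell'+1)$.

For large $W$, translation invariance shows that each point of the latter ball has $s_t<0$ with probability at most $\mathbb P(D\ge\epsilon/4)\le24\eta/\epsilon$. Markov's inequality for the volume bounds the probability of exposure by $C\eta\epsilon^{-d-1}$. This is at most $\epsilon$ for small $\eta$.

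A mixed point is exposed. Reflecting in $\{y_1=W\}$ and changing signs gives the statement for $y_1\ge(1+\epsilon)W$. ∎

### The wall is not reached

**Lemma 8.** *Let $0<\beta\le1$. Let $H^*\le H-\beta$ be a random field independent of the meetings. Suppose that under $H^*$, every point at every time is mixed with probability at most $\gamma$, and that $y$ is exposed at time $t$ with probability at most $\gamma$. Then under $H$, the point $y$ is exposed at time $t$ with probability at most $2e^{-c\beta/\gamma}$.*

*Proof.* We may assume $\gamma\le1/2$, since otherwise the bound exceeds 1 for small $c$. Let $Y$ be the infimum of the $a$ for which $y$ is not exposed at time $t$ under $H+a$. Put $P(a)=\mathbb P(Y>a)$, so that $P(-\beta)\le1/2$. Let $f$ be $Y$ truncated to an interval $[b,b+\eta]\subset[-\beta,0]$. It depends on finitely many cells and is $K$-Lipschitz by $(*)$.

*Influences.* Fix the centers of the meetings. Then $f$ is $K$-Lipschitz in the radii for the maximum norm. Its gradient vanishes almost everywhere on $\{f=b\}$, so almost surely
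$$\sum_e|\partial f/\partial r_e|\le K\,\mathbf 1\{Y>b\}.$$
A meeting of radius zero has no effect, so the effect of adding a meeting is at most the integral of $|\partial f/\partial r|$ over $r\in[0,n]$. Since $\lambda\ge\lambda_0$, Mecke's formula gives
$$\sum_{\text{days}}\int\mathbb E\big|f(\omega\cup\{(x,r)\})-f(\omega)\big|\,\lambda(r)\,dx\,dr\le CP(b).$$

To resample a cell, delete its old points and insert the new ones at independent uniform times in $[0,1]$. At each time the configuration has the original Poisson law. Applying Mecke's formula to the deletions and insertions, and summing over the cells $i$, gives
$$\sum_i\mathbb E|f-f^i|\le CP(b).\tag{10}$$

*An algorithm.* Draw $H^*$ and run (9) with it, day by day. Where $\operatorname{sgn}s$ is identically $1$ or identically $-1$ on a ball of radius $\ell$, the next value at the center does not depend on the meetings. So we need only examine cubes whose centers were mixed the day before.

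If $y$ is not exposed at the end, then $Y\le-\beta$ and $f=b$. Otherwise we examine all the relevant cells. Each cell is examined with probability at most $2\gamma$.

Apply the OSSS inequality to $\mathbf 1\{Y>a\}$, average over $H^*$, and integrate over $a\in(b,b+\eta)$. With (10) this gives
$$\tfrac12\eta\,P(b+\eta)\le2\gamma\,CP(b).$$
For $\eta=4eC\gamma$, each step of length $\eta$ divides $P$ by $e$. At least $\beta/\eta-1$ steps fit strictly below $0$, and exposure under $H$ implies $Y\ge0$. ∎

**Lemma 9.** *For every $m$ and all large $W$, under $H_{1/2,W}$ a point with $y_1\le\ell$ is exposed with probability at most $W^{-m}$, uniformly in time.*

*Proof.* Fix a small $\epsilon$ and take $W_0\ge\ell'$ from Lemma 7. For $x\ge0$, let $\theta_h(x)$ be the supremum of the probability that $y$ is exposed under $H_{h',W}$. The supremum is over all times, all $h'\in[h,\frac12]$, and all $y,W$ with
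$$W\ge2e^x\max(y_1,W_0).$$
Then $\theta_h(x)\le\epsilon$, and $\theta_h(x)$ is nonincreasing in $h$ and $x$. Put $\Gamma_h(x)=\epsilon+\int_0^x\theta_h$. We claim that for $x>0$ and $h+\beta\le\frac12$,
$$\theta_{h+\beta}(x+2)\le2\exp\big(-c\beta x/\Gamma_h(x)\big).\tag{11}$$

Take $h',W,y$ as in the definition of the left side. Let $H^*=H_{h,W'}$, with $\ln W'$ uniform on $[\ln W-2-x,\ \ln W-2]$. Since $h'\ge h+\beta$ and $h'/W\le h/W'$, we have $H^*\le H_{h',W}-\beta$. Under $H^*$, the point $y$ is exposed with probability at most $x^{-1}\int_0^x\theta_h$.

Next we integrate over $\ln W'$ the probability that a given point $y'$ is mixed. There are three ranges.

* The range $W'\ge2y'_1$ contributes at most $\int_0^x\theta_h$, because $W'\ge2W_0$ and $\theta_h$ is nonincreasing.
* The range $W'\le y'_1/3$ contributes nothing, because $B(y',\ell')$ lies inside the truth wall.
* The remaining range has length at most $\ln6$. By Lemma 7 the probability there is at most $\epsilon$, except on an interval of length at most $3\epsilon$. It contributes at most $5\epsilon$.

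Lemma 8 with $\gamma=5\Gamma_h(x)/x$ now gives (11).

Put $h_i=\frac38-2^{-i-2}$. We show by induction that $\Gamma_{h_i}(4^i+2)\le5\epsilon$. For $i=0$ this quantity is at most $4\epsilon$. If the bound holds at step $i$, apply (11) with $x=4^i$ and $\beta=2^{-i-3}$ to get
$$\Gamma_{h_{i+1}}(4^{i+1}+2)\le\Gamma_{h_i}(4^i+2)+2\cdot4^{i+1}\exp\big(-c\,2^i/(40\epsilon)\big).$$
For small $\epsilon$ these increments sum to less than $\epsilon$, which closes the induction. Hence $\Gamma_{3/8}\le5\epsilon$ everywhere.

A last use of (11), with $\beta=\frac18$, gives $\theta_{1/2}(x+2)\le2e^{-cx/(40\epsilon)}$. Take $W=2W_0e^{x+2}$, with $\epsilon$ so small that $c/(40\epsilon)>m$. ∎

### Proof of Theorem 5

Put $\delta_0=\kappa+2\sigma+3$ and $v=\delta-\delta_0+1$. For a large integer $T$, let $W=\lceil\sqrt T\rceil$ and $H=H_{1/2,W}$. Let $\mathcal E$ be the event that $s_t(y)>0$ whenever $t\le T$, $|y|\le\ell T$ and $y_1\le\ell$. By Lemma 9 and a union bound, $\mathcal E$ fails with probability smaller than any power of $1/T$.

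On $\mathcal E$, for $1\le t\le T$ and $|y|\le(T-t)\ell$,
$$s_t(y)\ge0\quad\Longrightarrow\quad\Phi_{\omega_t}(\operatorname{sgn}s_{t-1})(y)>-1 .\tag{12}$$
For $y_1>0$ this holds because $H\le\frac12$. For $y_1\le0$ it holds because $s_{t-1}>0$ on $B(y,\ell)$. Thus the wall of believers gives no help on $\mathcal E$.

*A flat front advances.* Fix a point $x_0$ and a unit vector $u$. Let $g_0$ be a rigid motion sending $0$ to $x_0$ and the direction $e_1$ to $u$. Put $g_t(y)=g_0(y)+tvu$. Drive (9) by the actual meetings of day $t$, moved by $g_{t-1}^{-1}$. Suppose that initially every site $x$ with
$$|x-x_0|\le\ell T+\kappa,\qquad(x-x_0)\cdot u\le W+\kappa\tag{13}$$
believes.

We claim that on $\mathcal E$, if $|y|\le(T-t)\ell$ and $s_t(y)\ge0$, then all sites within $\kappa$ of $g_t(y)$ believe on day $t$. This is (13) for $t=0$. For the induction step, (12) and Lemma 6 give a believer within $2\sigma+2$ of $g_{t-1}(y)$ after the meetings. The pair talks then convert all sites within $\delta-2\sigma-2=\kappa+v$ of $g_{t-1}(y)$, which proves the claim. Since $s_T(0)=+\infty$, the sites within $\kappa$ of $x_0+Tvu$ believe on day $T$.

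*A ball grows.* Suppose that $B(0,R)$ believes, and take $T=\lfloor\sqrt R\rfloor$. Let $x$ be a site with
$$|x|\le R+vT-W-\kappa-(\ell+1)^2 .$$
Write $x=|x|u$ and choose $x_0=x-Tvu$. For large $R$, every site in (13) has squared norm at most
$$\big(R-(\ell+1)^2\big)^2+(\ell+1)^2R\le R^2 .$$
So $x$ believes on day $T$ with high probability. By a union bound over $x$, the ball of radius $R+(v-\frac12)T$ believes on day $T$, except with probability smaller than any power of $1/R$. In the meantime $B(0,R-2nT)$ keeps believing, since a believer can change opinion only within $2n$ of a nonbeliever.

Iterate with the new radius. The radii grow by at least 1 at each stage, so the failure probabilities sum to less than $R^{-m}$ for large $R$. A stage starting on day $t$ has radius $R+(v-\frac12)t$ and lasts $O(\sqrt{R+t})$ days. Since $v-1=\delta-\delta_0$, the stated ball believes at all times.

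Finally, with positive probability no meeting occurs near a given believer during the first $\lceil dR\rceil$ days. The pair talks then fill a ball of radius $R$ around that person. For distant believers these events are independent, so among infinitely many believers one succeeds almost surely. The rumor then wins with probability at least $1-R^{-m}$, and $R$ is arbitrary. ∎

## 5 Quantitative illustration

We return to the reshuffled model. Suppose $L\le6$ and $a_2<a_+$. Then $F(p)-p$ is negative near $0$ and positive near $1$, so the number of interior fixed points, counted with multiplicity, is odd. By Theorem 2 it is at most two, hence equal to one. This explains why small examples show a single killing point. For the choice $a_2=a_3=a_4=1/3$ of [1], it is $(\sqrt{37}-1)/6\approx0.847$.

Stable coexistence first becomes possible at $L=5$. Take $a_2=127/252$ and $a_5=125/252$. By (2) and (3),
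$$F(p)-p=\frac{pq}{252}\Big(125(2p-1)(1+3pq)-127\Big).$$
The interior fixed points are $0.9$, which is unstable, and $(45+\sqrt{10425})/150\approx0.981$, which is stable. A rumor starting above $10\%$ takes over. A rumor starting at any smaller positive support settles near $1.9\%$. By Theorem 4 it then survives for a time exponential in $N$.

The surviving minority can be large. With $a_2=0.6$ and $a_L=0.4$, the map tends to $0.6p^2+0.4$ on $(1/2,1]$ as $L\to\infty$. Its stable fixed point is $2/3$. Pairs keep recruiting for the rumor while the large assemblies keep returning to the truth, and one third of the population believes.

Two killing points require three interior fixed points. By Theorem 2 they first occur at $L=7$.

## 6 Conclusion

The single killing point and the quick consensus predicted in [1] hold for all group sizes when at most one seventh of the participants meet in pairs. No larger fraction guarantees them. With more pairs, the same equation can produce any finite number of thresholds, and a rumor can persist at a stable level without inflexible or contrarian agents.

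Without reshuffling, the threshold can disappear, since a large enough local group of believers keeps growing. Theorem 5 proves this for a version with round meetings of random radius, daily talks with all close neighbors, and conflicts between meetings resolved for the rumor. Its proof uses these features and gives no useful estimate of the radius needed. It does not settle the conjecture of Lanchier and Neufer, where the groups are cubes of one size and their ties are the only bias.

## References

[1] S. Galam, Modeling rumors: the no plane Pentagon French hoax case, Physica A 320 (2003) 571.

[2] S. Galam, Minority opinion spreading in random geometry, Eur. Phys. J. B 25 (2002) 403.

[3] C. J. Tessone, R. Toral, P. Amengual, H. S. Wio and M. San Miguel, Neighborhood models of minority opinion spreading, arXiv:cond-mat/0403339.

[4] N. Lanchier and N. Taylor, Galam's bottom-up hierarchical system and public debate model revisited, arXiv:1305.4892.

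[5] S. Galam and T. Cheon, Tipping points in opinion dynamics: a universal formula in five dimensions, arXiv:1901.09622.

[6] B. Gärtner and A. N. Zehmakan, Phase transition in democratic opinion dynamics, arXiv:1904.13309.

[7] N. Lanchier and J. Neufer, Stochastic dynamics on hypergraphs and the spatial majority rule model, arXiv:1301.0151.

[8] C. H. Bennett and G. Grinstein, Role of irreversibility in stabilizing complex and nonergodic behavior in locally interacting discrete systems, Phys. Rev. Lett. 55 (1985) 657.

[9] N. D. Mermin and H. Wagner, Absence of ferromagnetism or antiferromagnetism in one- or two-dimensional isotropic Heisenberg models, Phys. Rev. Lett. 17 (1966) 1133.

[10] H. Duminil-Copin, A. Raoufi and V. Tassion, Exponential decay of connection probabilities for subcritical Voronoi percolation in $\mathbb R^d$, arXiv:1705.07978.

[11] I. Hartarsky, Bootstrap percolation, probabilistic cellular automata and sharpness, J. Stat. Phys. 187 (2022) 21.

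[12] G. Last and M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press (2017).

[13] L. Lovász and M. Simonovits, The mixing rate of Markov chains, an isoperimetric inequality, and computing the volume, Proc. 31st FOCS (1990) 346.

[14] T. Austin, On the failure of concentration for the $\ell_\infty$-ball, arXiv:1309.3315.

[15] R. O'Donnell, M. Saks, O. Schramm and R. A. Servedio, Every decision tree has an influential variable, Proc. 46th FOCS (2005) 31.
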